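\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A short proof of the Liouville theorem for Beltrami flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.} We prove Nadirashvili's Liouville theorem for Beltrami flows in $\R^3$, with both critical cases, by one application of the divergence theorem and one of Jensen's inequality.

\section{Introduction}

The velocity $v$ and the pressure $P$ of a steady ideal fluid in $\R^3$ obey the Euler equations
$$(v\cdot\nabla)v+\nabla P=0,\qquad \Div v=0 .$$
Since $v\times\curl v=\frac12\nabla|v|^2-(v\cdot\nabla)v$, the first equation has the Bernoulli form $v\times\curl v=\nabla(P+\frac12|v|^2)$. One speaks of a Beltrami flow when $P+\frac12|v|^2$ is constant, that is, when $v\times\curl v=0$; see [AK] for background. Thus a $C^1$ field is a Beltrami flow exactly when
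\begin{equation}\label{beltrami}
\nabla|v|^2=2(v\cdot\nabla)v,\qquad \Div v=0 .
\end{equation}

Nadirashvili [N] found how fast such a flow can decay. He averaged the momentum flux tensor over the orthogonal group and integrated the resulting equation over half balls. Chae and Constantin [CC] gave simpler arguments for $v\in L_p$, $2\le p<3$, and for $v=O(|x|^{-1-\varepsilon})$.

Chae and Wolf [CW] recovered the whole theorem and extended it to weak flows. They combine a mean value formula with an identity on annuli for the singular multiplier $x/|x|$, and let the inner radius tend to zero. This multiplier controls only the radial part of $v$, so a further step is needed for the tangential part. Wang and Zhang [WZ] weakened the decay assumptions, with two proofs that rest on the same multiplier. Both papers also show that $R^{-1}\int_{|x|<R}|v|^2dx$ is monotone in $R$, which gives another route to the theorem.

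We give a more direct proof of the result of [N].

\medskip
{\bf Theorem.} {\it A Beltrami flow $v\in C^1(\R^3)$ vanishes identically if $v\in L_p(\R^3)$ for some $p\in[2,3]$, or if $v(x)=o(1/|x|)$ as $x\to\infty$.}
\medskip

Enciso and Peralta-Salas [EP] constructed nonzero Beltrami flows with $|v(x)|\le C/|x|$. Hence $o$ cannot be replaced by $O$, and no $p>3$ can be allowed.

The idea is to write down a $C^1$ vector field whose radial component is at most $|v|^2$ and whose divergence is positive wherever $v\ne0$. Unless $v\equiv0$, its flux through large spheres stays away from zero, and so $|v|^2$ cannot decay faster than a Coulomb field. No singular weight, limiting process, splitting of $v$ or differential inequality in $R$ is needed.

The ingredients are known. Identity \eqref{virial} below is the local form of the classical virial theorem for force-free fields [C]. The multiplier behind our field is $x/\sqrt{1+|x|^2}$, the usual smoothing of Morawetz's multiplier $x/|x|$ [M]. An integral identity for a general gradient multiplier is given in [ZZ], and the functions $(|x|^{2\lambda}+\delta)^{1/2}$ serve in [CC] as approximations to $|x|^\lambda$, with $\delta\to0$. The final step on spheres is essentially that of [N] and [WZ]. The simplification comes from keeping the smoothing instead of removing it: the term it contributes has the right sign and controls all of $|v|^2$.

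\section{A divergence inequality from the Beltrami equation}

Let $v\in C^1(\R^3)$ satisfy \eqref{beltrami}, and put
$$W=|v|^2x-2(x\cdot v)v,\qquad \rho=\sqrt{1+|x|^2}.$$
By the product rule and \eqref{beltrami},
\begin{equation}\label{virial}
\Div W=3|v|^2+x\cdot\nabla|v|^2-2|v|^2-2x\cdot(v\cdot\nabla)v=|v|^2 .
\end{equation}
Also
\begin{equation}\label{radial}
x\cdot W=|x|^2|v|^2-2(x\cdot v)^2\le|x|^2|v|^2 .
\end{equation}
Since $\nabla(1/\rho)=-x/\rho^3$ and $\rho^2-|x|^2=1$, these give
\begin{equation}\label{main}
\Div\frac W\rho=\frac{\rho^2|v|^2-x\cdot W}{\rho^3}\ge\frac{|v|^2}{\rho^3}.
\end{equation}

\section{Proof of the theorem}

Let $B_R$ be the ball $|x|<R$ and $S_R$ its boundary. By \eqref{main}, the divergence theorem, \eqref{radial} and $|x|\le\rho$,
\begin{equation}\label{flux}
\int_{B_R}\frac{|v|^2}{\rho^3}\,dx\le\int_{S_R}\frac{x\cdot W}{|x|\,\rho}\,ds\le\int_{S_R}|v|^2\,ds .
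\end{equation}
Suppose that $v\not\equiv0$. The left side is then at least a constant $4\pi c^2$, $c>0$, for all $R$ beyond some $R_0>0$. Jensen's inequality gives, for $p\ge2$ and $R\ge R_0$,
$$\frac1{4\pi R^2}\int_{S_R}|v|^p\,ds\ge\left(\frac1{4\pi R^2}\int_{S_R}|v|^2\,ds\right)^{p/2}\ge\left(\frac cR\right)^p .$$
Hence $\max_{S_R}|v|\ge c/R$, so $v$ is not $o(1/|x|)$. Moreover, for $2\le p\le3$,
$$\int_{\R^3}|v|^p\,dx\ge4\pi c^p\int_{R_0}^\infty R^{2-p}\,dR=\infty .$$
Both hypotheses fail, and the theorem follows. \hfill$\square$

\medskip
{\it Remark.} The same lines give the stronger criterion of [CW]. Let $v\in L_{2,\rm loc}$ satisfy $\nabla|v|^2=2\Div(v\otimes v)$ in the sense of distributions. Testing with $\psi x$, $\psi\in C_c^\infty(\R^3)$, gives $\Div W=|v|^2$, and hence \eqref{main}. Since $W/\rho$ and its divergence are locally integrable, \eqref{flux} holds for almost every $R$. Finally, $x\cdot W\le|x\times v|^2$, so on the right of \eqref{flux} one may replace $v$ by its part $v_T$ tangent to $S_R$. Thus, unless $v=0$ almost everywhere, $\int_{S_R}|v_T|^2ds$ is at least a positive constant for almost all large $R$.

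\bigskip
\centerline{REFERENCES}

\medskip
\noindent [AK] V.I. Arnold, B.A. Khesin, {\it Topological Methods in Hydrodynamics}, Springer, 1998.

\medskip
\noindent [C] S. Chandrasekhar, {\it Hydrodynamic and Hydromagnetic Stability}, Clarendon Press, 1961.

\medskip
\noindent [CC] D. Chae, P. Constantin, {\it Remarks on a Liouville-type theorem for Beltrami flows}, Int. Math. Res. Not. 2015, no. 20, 10012--10016; arXiv:1407.7303.

\medskip
\noindent [CW] D. Chae, J. Wolf, {\it On the Liouville theorem for weak Beltrami flows}, Nonlinearity 29 (2016); arXiv:1506.04361.

\medskip
\noindent [EP] A. Enciso, D. Peralta-Salas, {\it Existence of knotted vortex tubes in steady Euler flows}, Acta Math. 214 (2015), 61--134; arXiv:1210.6271.

\medskip
\noindent [M] C.S. Morawetz, {\it Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London A 306 (1968), 291--296.

\medskip
\noindent [N] N. Nadirashvili, {\it Liouville theorem for Beltrami flow}, Geom. Funct. Anal. 24 (2014), 916--921; arXiv:1403.1414.

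\medskip
\noindent [WZ] N. Wang, Z. Zhang, {\it An improved Liouville type theorem for Beltrami flows}, arXiv:2107.08460.

\medskip
\noindent [ZZ] Y. Zeng, Z. Zhang, {\it Applications of a formula on Beltrami flow}, arXiv:1807.08151.

\end{document}
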